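\documentclass[10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\ff}{\varphi}
\newcommand{\vff}{\vec\varphi}
\newcommand{\ve}{\vec\epsilon}
\newcommand{\vu}{\vec u}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cS}{\mathcal S}

\title{Uniqueness and a sharp stability criterion for solitary waves\\ of the sixth-order Boussinesq equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the sixth-order Boussinesq equation with an integer power nonlinearity we prove, for all admissible parameters, that the ground state solitary wave is unique and nondegenerate, and that it is orbitally stable if and only if its action is strictly convex near the given speed. Uniqueness, nondegeneracy and convexity criteria are also obtained for all homogeneous nonlinearities when the fourth-order coefficient is nonpositive.
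\end{abstract}

\section{Introduction}

This paper concerns the solitary waves of the generalized sixth-order Boussinesq equation
\begin{equation}\label{B6}
u_{tt}=u_{xx}+\beta u_{xxxx}+u_{xxxxxx}-(f(u))_{xx}.
\end{equation}
Here $f\in C^2$ is positively homogeneous of degree $p\ge2$, and $F(u)=\int_0^uf$ is positive somewhere. Replacing $u$ by a constant multiple, we assume throughout that
\begin{equation}\label{f}
f(u)=u_+^p-b\,u_-^p,\qquad b\le1,\qquad u_\pm=\max\{\pm u,0\}.
\end{equation}
The smooth members of this class are the powers $f(u)=u^p$ with $p$ an integer. We call them \emph{polynomial}.

For the fourth-order ``good'' Boussinesq equation with a power nonlinearity, the waves are explicit and their orbital stability is completely understood. Bona and Sachs \cite{BS} proved stability above a critical speed, Liu \cite{Liu} proved instability below it, and Li, Ohta, Wu and Xue \cite{LOWX} proved instability at the critical speed.

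We write \eqref{B6} as the system
\begin{equation}\label{sys}
u_t=v_x,\qquad v_t=(u+\beta u_{xx}+u_{xxxx}-f(u))_x,
\end{equation}
whose flow preserves
\[
E(u,v)=\int_\R\tfrac12(u_{xx}^2-\beta u_x^2+u^2+v^2)-F(u)\,dx,\qquad Q(u,v)=\int_\R uv\,dx .
\]
A solitary wave of speed $c$ is given by $\vff=(\ff,-c\ff)$, where
\begin{equation}\label{sol}
\ff''''+\beta\ff''+(1-c^2)\ff=f(\ff).
\end{equation}
When $c^2<1$ and $\beta<\beta_*=2\sqrt{1-c^2}$ there are \emph{ground states}, that is, nonzero solutions of least action $E+cQ$. This least action is denoted by $d(c)$.

Esfahani and Levandosky \cite[Theorems 3.2 and 4.3]{EL} proved that the \emph{set} of ground states is stable if $d''(c)>0$. They also proved instability if $d''(c)<0$, under the assumption that there is a $C^2$ branch of ground states. This leaves open whether such a branch exists, whether an individual wave is stable, and what happens when $d''(c)=0$.

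The first two questions lead to uniqueness and nondegeneracy for \eqref{sol}, which is also the profile equation of the Kawahara and fourth-order Schr\"odinger equations. These properties are understood for $\beta\le-\beta_*$, where the Green function is positive. See Amick and Toland \cite{AT} and Buffoni, Champneys and Toland \cite{BCT} for $p=2$, then \cite[Section 3.6]{BCMN} and Albert and Levandosky \cite{AL} for other powers, and Aceit\'on and Alarc\'on \cite{AA} for higher dimensions. For $|\beta|<\beta_*$ the waves change sign, and \eqref{sol} can have infinitely many localized solutions \cite{BCT}. In this range we know of no nonperturbative uniqueness result. Even the case $\beta=0$ is described as open in \cite{KPRS}.

Degenerate instability has been studied in \cite{CP,Oh,Ma} for Schr\"odinger type problems, and in \cite{CCP} for KdV equations with $d'''\ne0$. For \eqref{sys} the symplectic operator is not onto and $d$ is not explicit, so we must allow degeneracy of any order.

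The results are arranged as follows. Theorem \ref{T:unique} states that the ground state is even, unique and nondegenerate in each of these cases:
\begin{enumerate}[(A)]
\item $f$ is arbitrary, $c^2<1$, and $\beta\le0$ (or $\beta/\beta_*$ is positive and small);
\item $f$ is polynomial, $c^2<1$, and $\beta<\beta_*$ is arbitrary.
\end{enumerate}
The case $\beta\le0$ is treated in Section \ref{S:unique} and case (B) in Section \ref{S:poly}. In both cases, Theorem \ref{T:stable} of Section \ref{S:stable} shows that the wave is orbitally stable if $d$ is strictly convex near $c$. Theorem \ref{T:unstable} of Section \ref{S:unstable} shows that it is unstable if $d$ is concave on at least one side of $c$. Section \ref{S:d} combines these results. For polynomial $f$ we obtain a necessary and sufficient condition for stability, valid for all $\beta$ and $c$ with no further hypothesis (Corollary \ref{C:iff}). For $\beta=0$ the condition is explicit and holds for every $f$ (Corollary \ref{C:zero}). For nonpolynomial $f$ we do not reach the whole range $0<\beta<\beta_*$; see Remark \ref{R:open}.

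\section*{Notations}

We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the $L^2$ pairing and norm, and $X=H^2(\R)\times L^2(\R)$. The Fourier transform is normalized by $u(x)=\int\hat u(\xi)e^{ix\xi}d\xi$, so that $\widehat{uv}=\hat u*\hat v$. The number of negative eigenvalues of a self-adjoint operator $L$, with multiplicity, is $n(L)$. References to \cite{EL} follow the numbering of the arXiv version.

\section{Uniqueness of Solitary Waves}\label{S:unique}

The substitution $\ff(x)=(1-c^2)^{1/(p-1)}\phi((1-c^2)^{1/4}x)$ turns \eqref{sol} into
\begin{equation}\label{ode}
P\phi=f(\phi),\qquad P=\partial_x^4+k\partial_x^2+1,\qquad k=\frac{\beta}{\sqrt{1-c^2}}<2 .
\end{equation}
Put $I(u)=\la Pu,u\ra$, $K(u)=(p+1)\int F(u)$ and $S=\frac12I-\frac1{p+1}K$. Every $H^2$ solution satisfies $I=K$. We use the following facts from \cite[Section 2]{EL}, which rest on \cite{Lev}. The ground states are the minimizers of $I/K^{2/(p+1)}$ on $\{K>0\}$, normalized by $I=K$. Any minimizing sequence along which $K$ has a positive limit has a subsequence converging in $H^2$ after translations. All $H^2$ solutions are classical and decay exponentially, and hence so do their derivatives.

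For a nonzero solution $\phi$, let $L=P-f'(\phi)$. Its essential spectrum is positive, and
\begin{equation}\label{Lphi}
L\phi'=0,\qquad L\phi=-(p-1)f(\phi),\qquad \la L\phi,\phi\ra<0 .
\end{equation}
If $\phi$ is a ground state, the second variation gives $L\ge0$ on $\{f(\phi)\}^\perp$, so $n(L)=1$.

\begin{theorem}\label{T:unique}
There is $k_f\in(0,2]$, with $k_f=2$ for polynomial $f$, such that the following hold whenever $c^2<1$ and $\beta<k_f\sqrt{1-c^2}$.
\begin{enumerate}[(i)]
\item There is an even ground state $\ff$ with $\ff(0)>0$. Every ground state is a translate of $\ff$ or, when $f$ is odd, of $\pm\ff$.
\item The kernel of the linearization of \eqref{sol} at $\ff$ is spanned by $\ff'$.
\item Locally, $\ff$ is a $C^2$ function of $(\beta,c)$ with values in $Z_\alpha=\{u:\cosh(\alpha x)u\in H^4\}$ for some $\alpha>0$. For polynomial $f$ it is real analytic in $(\beta,c)$.
\end{enumerate}
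\end{theorem}

In the rest of this section $k=-\kappa\le0$. Set $g(t)=t-f(t)$ and $G(t)=\frac12t^2-F(t)$. A solution of \eqref{ode} in $H^4$ of a half-line satisfies
\begin{equation}\label{ham}
u'u'''=\tfrac12(u'')^2+\tfrac\kappa2(u')^2-G(u).
\end{equation}
To treat both signs of $u$ together, let $\lambda=b^{-1/(p-1)}\ge1$ if $b>0$, and define
\[
[t]=\max\{t,-t/\lambda\}\quad(b>0),\qquad [t]=t_+\quad(b\le0).
\]
If $b>0$, then $G(-\lambda t)=\lambda^2G(t)$ for $t\ge0$. Three levels matter:
\[
a_*=p^{-1/(p-1)}<1<a^*=\Big(\frac{p+1}2\Big)^{1/(p-1)}\le\frac32 .
\]
We have $g'(t)\ge0$ if and only if $[t]\le a_*$, and $tg(t)\ge0$ if and only if $[t]\le1$. Also $G(t)\ge c_ht^2$ with $c_h>0$ when $[t]\le h<a^*$.

We start with a comparison principle in the spirit of \cite{AT,BCT}. It does not require a positive Green function. For a function $y$ we write $y_3=y'''-\kappa y'$.

\begin{lemma}\label{L:cone}
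Let $y\in H^4(x_1,\infty)$ be a nonzero solution of $y''''-\kappa y''+qy=0$, with $q$ bounded and continuous. Suppose $q\ge0$ on $[x_0,\infty)$, where $x_0\ge x_1$.
\begin{enumerate}[(a)]
\item $J:=yy_3-y'y''>0$ on $[x_0,\infty)$.
\item The numbers $y(x_0),y'(x_0),y''(x_0)$ are not all nonnegative.
\item If $y(x_0)=0$ and $q\le0$ on $[x_1,x_0]$, then, after replacing $y$ by $-y$ if necessary, $y>0$, $y'<0$, $y''>0$ and $y_3<0$ on $[x_1,x_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $J(x)=\int_x^\infty (y'')^2+\kappa(y')^2+qy^2$.

At a point of $[x_0,\infty)$ where $y,y',y''\ge0$, part (a) gives $y>0$ and $y_3>0$, hence $y'''>0$. The three inequalities therefore persist for all larger $x$, and $y$ cannot tend to zero. This proves (b).

In (c) we may assume $y'(x_0)<0<y''(x_0)$, by (a). Let $x_2>x_0$ be the next critical point of $y$. Then $y<0$ on $(x_0,x_2]$, so $y_3'=-qy\ge0$ there. Since $J(x_2)>0$ we have $y_3(x_2)<0$, and so $y_3(x_0)<0$. In the variable $x_0-x$, the vector $(Y_0,Y_1,Y_2,Y_3)=(y,-y',y'',-y_3)$ solves
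\[
\dot Y_0=Y_1,\qquad \dot Y_1=Y_2,\qquad \dot Y_2=\kappa Y_1+Y_3,\qquad \dot Y_3=-qY_0 .
\]
The coefficients are nonnegative, so all four components are positive on $[x_1,x_0)$.
\end{proof}

\begin{definition}
A \emph{descent} is a solution $u\in H^4(0,\infty)$ of \eqref{ode} with $u'(0)=0$ such that, for some $\ell>0$, we have $u'<0$ on $(0,\ell]$, $u(\ell)=a_*$, and $[u]\le a_*$ on $[\ell,\infty)$.
\end{definition}

\begin{lemma}\label{L:descent}
A descent is determined by $u(0)$. At most one descent satisfies $u(0)\ge1$ and $u'''(0)=0$. If the restriction to $(0,\infty)$ of an even solution $\phi$ is a descent, then $\ker L=\operatorname{span}\{\phi'\}$.
\end{lemma}

\begin{proof}
Translate two distinct descents $u,v$ so that both cross the level $a_*$ at $x=0$. Their tops are then at $-\ell_u$ and $-\ell_v$. Let $\ell=\min\{\ell_u,\ell_v\}$. The nonzero function $y=u-v$ solves the equation of Lemma \ref{L:cone} with $q=\int_0^1g'(v+\theta y)\,d\theta$. We have $q\ge0$ on $[0,\infty)$ and $q\le0$ on $[-\ell,0]$. After exchanging $u$ and $v$ if necessary, $y>0$, $y'<0$ and $y_3<0$ at $-\ell$.

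The sign of $y'$ forces $\ell=\ell_v<\ell_u$. Hence $u(-\ell_u)>u(-\ell_v)>v(-\ell_v)$, which proves the first claim. If both third derivatives vanish at the tops and $v(-\ell_v)\ge1$, then
\[
y_3(-\ell_v)=u_3(-\ell_v)=-\int_{-\ell_u}^{-\ell_v}g(u)\,dx>0 .
\]
This contradiction proves the second claim.

Finally, let $\phi(\pm\ell)=a_*$. If $\dim\ker L\ge2$, some nonzero $y\in\ker L$ vanishes at $\ell$. By Lemma \ref{L:cone}(c) with $q=g'(\phi)$, we may assume $y>0$, $y'<0$, $y''>0$ at $-\ell$. Then $y(-x)$ violates Lemma \ref{L:cone}(b) at $\ell$.
\end{proof}

It remains to show that ground states are made of descents. For $1\le h<a^*$ consider
\begin{gather*}
S_+(u)=\int_0^\infty\tfrac12(u'')^2+\tfrac\kappa2(u')^2+G(u)\,dx,\qquad A(h)=\inf_{\mathcal A_h}S_+,\\
\mathcal A_h=\{u\in H^2(0,\infty):\ u'(0)=0,\ [u(0)]=h,\ [u]\le h\}.
\end{gather*}
On $\mathcal A_h$ the integrand is nonnegative. We call its integral over a set the \emph{cost} of that set.

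\begin{lemma}\label{L:shape}
The infimum $A(h)$ is attained. Every minimizer, after a change of sign when $b=1$, is a descent.
\end{lemma}

\begin{proof}
\emph{Step 1: the equation.} Since $G(u)\ge c_hu^2$, the direct method gives a minimizer. Let $u$ be any minimizer. If $[u(x)]=h$ at some $x>0$, then $u(x+\cdot)$ is admissible and cheaper. So the constraint is inactive on $(0,\infty)$, and $u\in H^4(0,\infty)$ solves \eqref{ode}.

We never have $u(x)=u'(x)=0$, since replacing $u$ by $0$ beyond $x$ would lower the cost. By \eqref{ham}, $(u'')^2=2G(u)>0$ at every critical point. The critical points thus form a finite or infinite discrete sequence $0=x_0<x_1<\cdots$, with values $t_j=u(x_j)\neq0$. We call the intervals of monotonicity \emph{laps}.

\emph{Step 2: the laps are nested.} We claim that for $j\ge1$ and $x>x_j$, the value $u(x)$ lies strictly between $t_{j-1}$ and $t_j$. The proof uses the clipping idea of \cite{KKV}. By Step 1 or by induction, $u$ never returns to $t_{j-1}$. Assume $t_j<t_{j-1}$, the other case being symmetric. Write $u'=\omega(u)$ on $[x_{j-1},x_j]$, so that $\omega<0$ on $(t_j,t_{j-1})$ and $\omega(t_j)=0$.

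Suppose $u$ first returns to $t_j$ at $x'>x_j$. Then $u'-\omega(u)$ is positive where $u$ attains its maximum over $[x_j,x']$, and is nonpositive at $x'$. So $(u,u')$ takes the same value at two different points. Deleting the interval between them gives a cheaper admissible function, which is impossible. This proves the claim. Since $u\to0$, the $t_j$ alternate in sign.

\emph{Step 3: $[t_j]<1$ for $j\ge1$.} If $r$ lies between $t/2$ and $t$, and $[t]\le a^*$, then
\begin{equation}\label{half}
G(t-r)\le G(r).
\end{equation}
Indeed, let $t>0$. By convexity, the mean of $\rho^p$ over $[t-r,r]$ is at most its mean over $[0,t]$. Therefore $G(r)-G(t-r)\ge(2r-t)\big(\frac t2-\frac{t^p}{p+1}\big)\ge0$. For $t<0$, use scaling if $b>0$ and the monotonicity of $G$ if $b\le0$.

Let $T_j$ be the cost of $[x_j,\infty)$. On either lap adjacent to $x_j$, let $Z$ be the interval where $u$ lies between $t_j/2$ and $t_j$. Define $\tilde u\in H^2(0,\infty)$ by following $u$ along $Z$ from $t_j$ to $t_j/2$, continuing by point reflection until $0$ is reached with zero slope, and extending by zero. By \eqref{half} and minimality,
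\begin{equation}\label{double}
T_j\le S_+(\tilde u)\le2\operatorname{cost}(Z).
\end{equation}
Applying this at both ends of $[x_j,x_{j+1}]$ gives $T_j\ge\frac12T_j+\frac12T_{j+1}+T_{j+1}$. Thus $T_j\le3^{-j}A(h)$.

Let $a=[t_j]$ be the largest of the $[t_i]$ with $i\ge1$, and suppose $a>0$. If $b\ge0$, then $G(\rho t)\le\rho^2G(t)$ for $\rho\ge1$. Testing with $\frac ha u(x_j+\cdot)$ gives $A(h)\le\frac13(h/a)^2A(h)$. If $b<0$, then $t_j>0$ and $j\ge2$. Take $Z$ to the right of $x_j$ and test with the nonnegative function $\frac ha\tilde u$. This gives $A(h)\le2(h/a)^2T_j\le\frac29(h/a)^2A(h)$. In both cases $a\le h/\sqrt3<1$.

\emph{Step 4: $t_0>0$.} This is automatic if $b\le0$, and is a normalization if $b=1$. Let $0<b<1$ and suppose $t_0<0$. Then $-u/\lambda\in\mathcal A_h$, and
\[
\lambda^2S_+(-u/\lambda)=A(h)+(1-b^2)\int_{\{u>0\}}F(u)\,dx .
\]
We have $1-b^2\le-\log b^2\le(p-1)(\lambda^2-1)$. On $\{u>0\}$, Step 3 gives $u<1$, so $(p-1)F(u)\le2G(u)$ there. By \eqref{double} with $j=0$, the cost of $\{u>0\}$ is less than $A(h)/2$. It follows that $S_+(-u/\lambda)<A(h)$, a contradiction.

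\emph{Step 5: $[t_j]<a_*$ for $j\ge1$.} Follow the lap ending at $x_j$ backwards, setting $U(\tau)=-\operatorname{sgn}(t_j)\,u(x_j-\tau)$. Then $U(0)=-|t_j|$, $U'(0)=0$ and $U''(0)>0$. By Step 3, Lemma \ref{L:cone}(a) applies to $u$ on $[x_j,\infty)$ with $q=g(u)/u\ge0$. It gives $U'''(0)>0$. Since $U''''=\kappa U''-qU$ and $q\ge0$ while $U\le0$, we have $U'''>0$ up to the zero $\tau_0$ of $U$. Put $Y=\frac12(U'')^2$ and $Y_j=Y(\tau_0)$. Then $Y_j\ge Y(0)=G(t_j)$.

We first show that
\begin{equation}\label{trap}
Y_j\le G(1)\qquad(j\ge1).
\end{equation}
Suppose $Y_j>G(1)$. As $U'$ vanishes at the end of the lap, $U'''$ has a first zero $\tau_1>\tau_0$ within the lap. Up to $\tau_1$ the quantity $\frac12(U'')^2+\frac\kappa2(U')^2$ increases. By \eqref{ham}, $G(u)>G(1)$ at $\tau_1$, where $u$ lies between $0$ and $t_{j-1}$. Since $G\le G(1)$ on $[0,\infty)$, we get $t_{j-1}<0$, and in particular $j\ge2$. By Step 3, $G$ is monotone on $[t_{j-1},0]$, so $Y_{j-1}\ge G(t_{j-1})>G(1)$. The same argument now gives $t_{j-2}<0$. This contradicts Step 2 and proves \eqref{trap}.

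Next use $r=U+|t_j|$ as the variable on $(0,\tau_0]$. Since $U''$ increases, $(U')^2\le2rU''$. By \eqref{ham},
\[
\frac{dY}{dr}=\frac{U''}{(U')^2}\,U'U'''\ge\frac{Y-G(u)}{2r}.
\]
So the nonnegative function $r^{-1/2}(Y-G(t_j))$ has derivative at least $\frac12r^{-3/2}(G(t_j)-G(u))$. Suppose $a=[t_j]\in[a_*,1)$. Integrating, and then integrating by parts, we obtain
\[
Y_j\ge\mathcal Y(a):=\int_0^a\sqrt{\frac a{a-t}}\;g(t)\,dt=\frac43a^2-B\big(p+1,\tfrac12\big)a^{p+1},
\]
where $B$ is the Beta function. (If $t_j<0$, one obtains the larger bound $\lambda^2\mathcal Y(a)$.)

Clearly $\mathcal Y(1)>G(1)$. On $[0,a_*]$ both $g$ and the weight increase, and the weight has mean $2$. Chebyshev's inequality gives $\mathcal Y(a_*)>2G(a_*)$. Since $p\ge2$, the function $g'$ is concave on $[0,\infty)$, so $g(a_*+t)\le g(a_*-t)$ for $0\le t\le a_*$. Hence $2a_*\ge1$ and $G(1)\le2G(a_*)$. As $\mathcal Y$ is concave in $a^2$, we conclude that $\mathcal Y>G(1)$ on $[a_*,1]$. This contradicts \eqref{trap}.

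Steps 2, 4 and 5 show that $u$ is a descent.
\end{proof}

\begin{proposition}\label{P:neg}
Statements (i) and (ii) of Theorem \ref{T:unique} hold for $k\le0$.
\end{proposition}

\begin{proof}
By Lemmas \ref{L:descent} and \ref{L:shape}, there is exactly one minimizer $u_h$ for $A(h)$ with $u_h(0)>0$. Testing with multiples of $u_h$ shows that $A$ is upper semicontinuous. If $h_n\to h\in[1,a^*)$, the $u_{h_n}$ are bounded in $H^2$, and hence in $H^4$ by the equation. Every weak limit is a minimizer for $A(h)$, so it equals $u_h$. Thus $h\mapsto u_h'''(0)$ is continuous.

Lemma \ref{L:cone}(a) with $q=g(u_1)/u_1$ gives $u_1'''(0)>0$. We claim that $u_h'''(0)<0$ for $h$ near $a^*$. Otherwise, since $A$ is bounded, a subsequence converges in $C^3[0,1]$ as $h\to a^*$. The limit is a solution $u\le a^*$ with $u(0)=a^*$, $u'(0)=0$ and $u'''(0)\ge0$. By \eqref{ham}, $u''(0)=0$, and then $u''''(0)=-g(a^*)>0$. This is incompatible with $u\le a^*$.

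So $u_{h_0}'''(0)=0$ for some $h_0\in(1,a^*)$. The even extension $\phi_0$ of $u_{h_0}$ solves \eqref{ode} on $\R$.

Let $\phi$ be any ground state, translated so that $[\phi]$ is maximal at $0$. This maximum is positive because $K(\phi)>0$. Put $t=h_0/[\phi(0)]$. Both halves of $t\phi$ belong to $\mathcal A_{h_0}$, so
\[
2A(h_0)\le S(t\phi)\le S(\phi)\le S(\phi_0)=2A(h_0).
\]
The second inequality is strict unless $t=1$. Hence both halves of $\phi$ are minimizers. Therefore $\phi=\phi_0$, or $b=1$ and $\phi=-\phi_0$. Nondegeneracy follows from Lemma \ref{L:descent}.
\end{proof}

\section{Polynomial Nonlinearities}\label{S:poly}

Let $f(u)=u^p$ with $p\ge2$ an integer, and let $k<2$. Define
\[
\cS_k=\{\phi\in H^4(\R):\ \phi\ne0\text{ is an even solution of \eqref{ode}},\ \hat\phi\ge0,\ n(L)=1\}.
\]
We write $P(\xi)=\xi^4-k\xi^2+1$, so that $P\hat\phi=\hat\phi^{*p}$. Let $\Sigma$ be the hyperplane $\xi_0+\dots+\xi_p=0$, with measure $d\xi_1\cdots d\xi_p$. The first lemma is the Fourier symmetrization argument of Bugiera, Lenzmann, Schikorra and Sok \cite{BLSS}.

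\begin{lemma}\label{L:fourier}
Every $\phi\in\cS_k$ has $\hat\phi>0$. Every ground state belongs to $\cS_k$ after a translation and, for odd $p$, possibly a change of sign.
\end{lemma}

\begin{proof}
Let $\phi\ne0$ be a real solution with $\hat\phi\ge0$. The set $\{\hat\phi>0\}$ is open and symmetric, and equals the sum of $p^n$ copies of itself for every $n$. It is therefore all of $\R$.

Now let $\phi$ be a ground state. We have $K(\phi)=2\pi\int_\Sigma\prod_j\hat\phi(\xi_j)$. Replacing $\hat\phi$ by $|\hat\phi|$ preserves $I$ and does not decrease $K$. So it preserves $K$ and produces a ground state, and $|\hat\phi|>0$. Write $\hat\phi=|\hat\phi|e^{i\theta}$ with $\theta$ continuous. Equality of the two values of $K$ forces $\sum_j\theta(\xi_j)$ to be a constant in $2\pi\mathbb Z$ on $\Sigma$. Since $p\ge2$, it follows that $\theta$ is affine. Finally $e^{i\theta(0)}=\pm1$ and $e^{i(p+1)\theta(0)}=1$.
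\end{proof}

\begin{lemma}\label{L:nondeg}
If $\phi\in\cS_k$, then $\ker L=\operatorname{span}\{\phi'\}$.
\end{lemma}

\begin{proof}
\emph{Odd functions.} For real odd $w\in H^2$, write $\hat w=i\theta\hat\phi$ with $\theta$ real and odd. Let $\mu$ be the measure on $\Sigma$ with density $2\pi\prod_j\hat\phi(\xi_j)$. The equation for $\hat\phi$ gives $\la Pw,w\ra=\int\theta(\xi_0)^2d\mu$, while $\int\phi^{p-1}w^2=-\int\theta(\xi_0)\theta(\xi_1)\,d\mu$. By the symmetry of $\mu$,
\begin{equation}\label{odd}
\la Lw,w\ra=\frac1{p+1}\int_\Sigma\Big(\sum_{j=0}^p\theta(\xi_j)\Big)^2d\mu\ge0 .
\end{equation}
If $Lw=0$, then $\theta$ is continuous and additive. So $\theta$ is linear and $w$ is a multiple of $\phi'$.

\emph{Even functions.} We count conjugate points; see \cite{BJP} for their relation to the Morse index in this setting. Suppose $w\ne0$ is even and $Lw=0$. Let $W=w'\phi'-w\phi''$. The Lagrange bracket
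\begin{equation}\label{bracket}
w'''\phi'-w''\phi''+w'\phi'''-w\phi''''+kW
\end{equation}
is constant and tends to zero, so it vanishes identically. Also $\phi''(0)=-\int\xi^2\hat\phi<0$. If $w(0)=0$, then \eqref{bracket} gives $w''(0)=0$, and so $w\equiv0$. Hence $W(0)\ne0$.

Suppose $W(x_0)=0$ with $x_0>0$. Then some nonzero combination $z$ of $w$ and $\phi'$ has $z(x_0)=z'(x_0)=0$. The functions $z_1=z\mathbf 1_{(x_0,\infty)}$ and $z_2=z_1(-\cdot)$ lie in $H^2$ and have disjoint supports. The quadratic form of $L$ vanishes on their span. Since $n(L)=1$, a nonzero element of this span is orthogonal to the negative eigenfunction, and therefore belongs to $\ker L$. But it vanishes on $(-x_0,x_0)$, which contradicts uniqueness for the linear ODE. As $W$ is even, it has no zeros.

Consequently there is an operator $M=\partial_x^2+m_1\partial_x+m_0$ with smooth coefficients and $Mw=M\phi'=0$. Write $M^*M=\partial_x^4+\partial_xr_1\partial_x+r_0$. Its Lagrange bracket on $w,\phi'$ is \eqref{bracket} with $r_1$ in place of $k$. This bracket vanishes, because $M$ annihilates both functions. Thus $(r_1-k)W=0$, and $r_1=k$. Then $L-M^*M$ is a multiplication operator annihilating $w$ and $\phi'$, so $L=M^*M$. This gives $\la L\eta,\eta\ra=\|M\eta\|^2\ge0$ for all $\eta\in C_c^\infty$, contradicting \eqref{Lphi}.
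\end{proof}

Uniqueness now follows by continuation, using the strategy of Frank and Lenzmann \cite{FL}.

\begin{lemma}\label{L:cont}
For $-2\le k<2$, the set $\cS_k$ has at most one element.
\end{lemma}

\begin{proof}
\emph{The value $k=-2$.} The kernel of $P^{-1}$ is $\mathcal K(x)=\frac14(1+|x|)e^{-|x|}$, which is positive and strictly decreasing in $|x|$. Let $\phi\in\cS_{-2}$. If $p$ is even, then $\phi=\mathcal K*\phi^p>0$. So for every $p$ we have $V=p\phi^{p-1}>0$ almost everywhere.

The compact operator $V^{1/2}P^{-1}V^{1/2}$ has exactly $n(L)=1$ eigenvalue above $1$. This eigenvalue is $p$, with eigenfunction $V^{1/2}\phi$. The Perron--Frobenius theorem and $\phi(0)>0$ give $\phi>0$. On odd functions the top eigenvalue is $1$, with eigenfunction $V^{1/2}\phi'$. Since $\mathcal K(x-y)-\mathcal K(x+y)>0$ for $x,y>0$, we get $\phi'<0$ on $(0,\infty)$. Moreover $\int\phi^{p+1}=I(\phi)>\int\phi^2$, so $\phi(0)>1$. Thus $\phi$ is a descent, and it is unique by Lemma \ref{L:descent}.

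\emph{Local continuation.} Let $\phi\in\cS_{k_0}$. By Lemma \ref{L:nondeg}, it lies on a smooth, locally unique branch $\phi_k$ of even solutions in $H^4$. We show that $\phi_k\in\cS_k$ for $k$ near $k_0$.

Put $\psi=\hat\phi_k$. From $P\psi=\psi^{*p}$ and $\psi=|\psi|-2\psi_-$ we get
\[
P\psi_-\le2p\,|\psi|^{*(p-1)}*\psi_- .
\]
As $k\to k_0$, the norm $\|\psi\|_{L^1}$ stays bounded, and $\psi\to\hat\phi>0$ uniformly because $\phi_k^p\to\phi^p$ in $L^1$. So $\psi_-$ is eventually supported where $P(\xi)>4p\|\psi\|_{L^1}^{p-1}$. Integrating gives $\psi_-=0$. Now \eqref{odd} shows that $L\ge0$ on odd functions. On even functions $L$ remains invertible with one negative eigenvalue. Hence $\phi_k\in\cS_k$.

\emph{Global continuation.} Suppose the branch exists, with $\phi_k\in\cS_k$, for $k\in(k_1,k_0]$, where $k_1\ge-2$. Along it,
\[
\Big|\frac d{dk}S(\phi_k)\Big|=\tfrac12\|\phi_k'\|^2\le CS(\phi_k),
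\]
so it is bounded in $H^2$. Also $\phi_k(0)^{p-1}=\|\phi_k\|_\infty^{p-1}\ge\min P$. Along a sequence $k_n\to k_1$, the functions $\phi_n=\phi_{k_n}$ converge weakly and locally uniformly to a nonzero even solution $\phi_*$. It has $\hat\phi_*\ge0$ and Morse index at most one, so $\phi_*\in\cS_{k_1}$ by \eqref{Lphi}.

Suppose $\phi_n(x_n)\not\to0$ for some $|x_n|\to\infty$. Then a subsequence of $\phi_n(\cdot+x_n)$ also converges locally uniformly to a nonzero $H^2$ solution. By \eqref{Lphi}, each of the two limits has a compactly supported negative direction. This gives $n(L)\ge2$ at $\phi_n$ for large $n$, which is false. So $\phi_n\to\phi_*$ uniformly. Hence $\phi_n^p\to\phi_*^p$ in $L^2$, and $\phi_n\to\phi_*$ in $H^4$. The branch therefore extends through $k_1$.

Thus every branch reaches $k=-2$, where all branches agree. By local uniqueness they agree at $k_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:unique}]
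Statements (i) and (ii) hold for $k\le0$ by Proposition \ref{P:neg}. For polynomial $f$ and $0<k<2$ they hold by Lemmas \ref{L:fourier}--\ref{L:cont}.

Suppose they hold at $(\beta_0,c_0)$, with ground state $\ff_0$. For small $\alpha$ the linearization is invertible on the even part of $Z_\alpha$, since conjugation by $\cosh(\alpha x)$ is a small perturbation. The implicit function theorem gives a branch of even solutions through $\ff_0$. It is $C^2$, and analytic if $f$ is polynomial. Condition (ii) is open, so it holds along this branch near $\ff_0$.

Ground states at parameters $(\beta_n,c_n)\to(\beta_0,c_0)$ form a minimizing sequence for the limit problem. After translations, and sign changes if $f$ is odd, they converge to $\ff_0$ in $H^2$, and hence in $H^4$. We may translate them to be orthogonal to $\ff_0'$. By (ii), the equation projected onto $\{\ff_0'\}^\perp$ has only one solution near $\ff_0$ in that subspace. So for large $n$ these ground states lie on the even branch.

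This proves (iii). It also shows that (i) and (ii) hold on an open set of parameters, which gives $k_f>0$.
\end{proof}

\section{Stability}\label{S:stable}

From now on $c^2<1$ and $\beta<k_f\sqrt{1-c^2}$ are fixed. For $s$ near $c$, let $\ff_s$ be the even ground state of speed $s$, and put $\vff_s=(\ff_s,-s\ff_s)$. Let $\mathcal O$ be the set of translates of $\vff_c$.

By \cite[Theorem 3.1]{EL}, data in $X$ generate a unique solution of \eqref{sys}, continuous in time with values in $X$. It conserves $E$ and $Q$, and exists as long as its norm remains bounded.

\begin{definition}
The wave $\vff_c$ is \emph{stable} if, for every $\varepsilon>0$, all data sufficiently close to $\mathcal O$ in $X$ give solutions that exist and stay within $\varepsilon$ of $\mathcal O$ for all $t\ge0$. Otherwise it is \emph{unstable}.
\end{definition}

The set of all ground states is $\mathcal O$, or the union of the separated orbits $\pm\mathcal O$. Its stability is thus equivalent to that of $\vff_c$.

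\begin{theorem}\label{T:stable}
If $d$ is strictly convex in a neighborhood of $c$, then $\vff_c$ is stable.
\end{theorem}

Let $S_s=E+sQ$ and $H_s=S_s''(\vff_s)$. If $L_s$ is the linearization of \eqref{sol} at $\ff_s$, then
\[
\la H_s\ve,\ve\ra=\la L_s\epsilon_1,\epsilon_1\ra+\|\epsilon_2+s\epsilon_1\|^2 .
\]
From $S_s'(\vff_s)=0$ and homogeneity we obtain
\begin{gather}
d(s)=S_s(\vff_s)=\tfrac{p-1}{2(p+1)}K(\ff_s),\qquad d'(s)=Q(\vff_s)=-s\|\ff_s\|^2,\label{d}\\
H_s\partial_s\vff_s=-Q'(\vff_s),\qquad H_s\vff_s=(-(p-1)f(\ff_s),0).\label{H}
\end{gather}
In particular $d\in C^3$ and $d''(0)<0$. The symmetry $(u,v)(x,t)\mapsto(u,-v)(-x,t)$ lets us assume $c\ge0$.

\begin{lemma}\label{L:coer}
There are $\mu,C>0$ such that, for $s$ near $c$ and small $\ve\in X$ with $\epsilon_1\perp\ff_s'$,
\[
S_s(\vff_s+\ve)-d(s)\ge2\mu\|\ve\|_X^2-C\la f(\ff_s),\epsilon_1\ra^2 .
\]
\end{lemma}

\begin{proof}
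We know that $L_s\ge0$ on $\{f(\ff_s)\}^\perp$. If the form vanishes at an element $w$ of this subspace, then $L_sw$ is a multiple of $f(\ff_s)$. Pairing with $\ff_s$ and using \eqref{Lphi} shows that the multiple is zero. By Theorem \ref{T:unique}(ii) and the positivity of the essential spectrum, $L_s$ is coercive on $\{f(\ff_s),\ff_s'\}^\perp$, locally uniformly in $s$. Taylor's formula completes the proof.
\end{proof}

Suppose $c>0$. By \eqref{d}, $K(\ff_s)$ has negative derivative in $s$. For $\vu=(u,v)$ near $\mathcal O$ we define the speed $s$ as in \cite{EL}, and then a position $y$ by the implicit function theorem, through
\begin{equation}\label{mod}
K(u)=K(\ff_s),\qquad \ve=\vu(\cdot+y)-\vff_s,\qquad \epsilon_1\perp\ff_s',\qquad e=\|\ve\|_X .
\end{equation}
The quantity $e+|s-c|$ is comparable to the distance from $\vu$ to $\mathcal O$. The first condition gives $\la f(\ff_s),\epsilon_1\ra=O(e^2)$. So Lemma \ref{L:coer} yields
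\begin{equation}\label{key}
\mu e^2\le E(\vu)+sQ(\vu)-d(s).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:stable}]
Since $d''(0)<0$, we have $c>0$. The function $\Delta(s)=d(s)-d(c)-d'(c)(s-c)$ is positive for $s\ne c$ near $c$. Inequality \eqref{key} reads
\[
\mu e^2+\Delta(s)\le E(\vu)-E(\vff_c)+s\big(Q(\vu)-Q(\vff_c)\big).
\]
For small $\varepsilon$, the left side has a positive lower bound on the set of points at distance $\varepsilon$ from $\mathcal O$. By conservation, the right side is as small as we wish if the data are close to $\mathcal O$. Such solutions never reach distance $\varepsilon$, and are therefore global.
\end{proof}

\section{Instability}\label{S:unstable}

\begin{theorem}\label{T:unstable}
If $d$ is concave on $[c,c+\delta_0]$ or on $[c-\delta_0,c]$ for some $\delta_0>0$, then $\vff_c$ is unstable.
\end{theorem}

We use a Lyapunov functional of the kind introduced in \cite{GSS,BSS}. Its direction depends on the modulated speed, as in \cite{Ma}, and the data are multiples of the wave, as in \cite{LOWX}. The difficulty is that the test function has a nonzero limit at $+\infty$, and this limit varies in time. Cutting it off produces errors that are too large when $d''$ vanishes to high order. We instead transport the limit along the long-wave characteristics $x\pm t=\text{const}$, and smooth it at scale $z^{1/3}$ at distance $z$ from the wave.

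Assume first that $c>0$, and suppose that $\vff_c$ is stable. Let $\vu$ be the solution with $\vu(0)=\tau\vff_c$, where $\tau$ is close to $1$. We take $\tau<1$ if $d$ is concave to the right of $c$, and $\tau>1$ otherwise. The equation is invariant under $(x,t)\mapsto(-x,-t)$. Hence $\vu$ exists for all $t\in\R$, and in the notation \eqref{mod}
\[
e(t)+|s(t)-c|\le\delta\qquad(t\in\R),
\]
where $\delta$ can be made arbitrarily small by the choice of $\tau$. Constants below are independent of $\tau$ and $\delta$.

Put $w(s)=S_s(\tau\vff_c)-d(s)$ and $\eta=-w(c)>0$. By \eqref{key}, $\mu e^2\le w(s(t))$, so $s(t)$ never equals $c$. Since $K(\tau\ff_c)=\tau^{p+1}K(\ff_c)$, the speed $s(0)$ lies on the side where $d$ is concave. So $s(t)$ stays on that side, where $w$ is convex. Therefore
\begin{equation}\label{drive}
w'(s)(s-c)\ge w(s)-w(c)\ge\mu e^2+\eta .
\end{equation}
In particular $w'(s(t))$ has a fixed sign, and $\delta|w'(s)|\ge\mu e^2+\eta$.

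Let $\sigma$ be the matrix that exchanges the two components. In the variable $z=x-y(t)$,
\begin{equation}\label{eps}
\ve_t=\sigma\partial_z(H_s\ve+\vec N)+(\dot y-s)(\vff_s+\ve)_z-\dot s\,\partial_s\vff_s ,
\end{equation}
where $\vec N=(f(\ff_s)+f'(\ff_s)\epsilon_1-f(\ff_s+\epsilon_1),0)$ and $\|\vec N\|_{L^1}\le Ce^2$. The functions $s$ and $y$ are $C^1$, and
\begin{equation}\label{rates}
|\dot s|+|\dot y-s|\le Ce .
\end{equation}
Indeed, $\frac d{dt}K(u)=-(p+1)\int f'(u)u_xv$ is locally Lipschitz on $X$ and vanishes at $\vff_s$. This bounds $\dot s$. Differentiating $\la\epsilon_1,\ff_s'\ra=0$ then bounds $\dot y-s$.

Define
\[
\vec\psi_s=\partial_s\vff_s-\frac{d''(s)}{2d'(s)}\vff_s,\qquad \vec\Psi_s(z)=\sigma\int_{-\infty}^z\vec\psi_s,\qquad \vec\gamma(s)=\vec\Psi_s(+\infty).
\]
Conservation of $Q$ gives $\la Q'(\vff_s),\ve\ra=w'(s)+O(e^2)$. With \eqref{d} and \eqref{H}, this yields
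\begin{equation}\label{psi}
\la\vff_s,\sigma\vec\psi_s\ra=0,\qquad -\la H_s\ve,\vec\psi_s\ra=w'(s)+O(e^2).
\end{equation}
Fix a smooth nondecreasing $\vartheta$ with $\vartheta=0$ for $z\le1$ and $\vartheta=1$ for $z\ge2$. By Theorem \ref{T:unique}(iii), $\vec\Psi_s-\vartheta\vec\gamma(s)$ is a $C^1$ function of $s$ with values in $H^3$. Let $R=\max\{2,1/\eta\}$ and $\chi(z)=1-\vartheta(z/R)$.

\begin{lemma}\label{L:tail}
There are a bounded function $\vec\Gamma(t,z)$, defined for $z\ge1$, $C^1$ in $t$ and smooth in $z$, and a function $m(t)\ge0$, with the following properties. The function $\vec\Xi=\vartheta\,(\chi\vec\Gamma-\vec\gamma(s))$ satisfies $|\vec\Xi_z|\le C$ and
\begin{gather}
\sup_z\frac{|\vec\Xi|+|\vec\Xi_z|}{1+z^2}+\|\vec\Xi_{zzz}\|+\|\vartheta\chi\vec\Gamma_t-(\dot y+\sigma)\vec\Xi_z\|\le C(m+R^{-1/2}),\label{Xi}\\
\int_0^Tm^2\,dt\le C\int_0^Te^2\,dt+CT^{2/3}\qquad(T>0).\label{m}
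\end{gather}
\end{lemma}

\begin{proof}
Write $\vec\gamma=\sum_\pm\gamma_\pm\,(1,\pm1)$ in the eigenbasis of $\sigma$. Since $|\dot y|$ stays below a constant less than $1$, the maps $\zeta_\pm(t)=y(t)\pm t$ are bi-Lipschitz diffeomorphisms of $\R$. Define $\nu_\pm$ by $\nu_\pm(\zeta_\pm(t))=\gamma_\pm(s(t))$. These functions are bounded, and \eqref{rates} gives $|\nu_\pm'(\zeta_\pm(t))|\le Ce(t)\le C$.

Take $\rho\in C_c^\infty(-1,1)$ with $\int\rho=1$. Put $\ell(z)=z^{1/3}$ and
\begin{gather*}
\Gamma_\pm(t,z)=\int\rho(r)\,\nu_\pm\big(\zeta_\pm(t)+z+\ell(z)r\big)\,dr,\qquad \vec\Gamma=\sum_\pm\Gamma_\pm\,(1,\pm1),\\
m(t)^2=\sum_\pm\int_0^\infty(1+\xi)^{-4/3}|\nu_\pm'(\zeta_\pm(t)+\xi)|^2d\xi,\\
n(t,z)^2=\sum_\pm\frac1{\ell(z)}\int_{|\xi-z|<\ell(z)}|\nu_\pm'(\zeta_\pm(t)+\xi)|^2d\xi .
\end{gather*}
In the last integral $0<\xi<2z$, and $1+\xi$ is comparable to $z$. Hence
\[
n\le C,\qquad n\le Cz^{1/2}m,\qquad \|z^{-2/3}n\|_{L^2(1,\infty)}\le Cm,
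\]
the last by Fubini's theorem.

We have $\partial_z\Gamma_\pm=\int\rho(r)(1+\ell'r)\nu_\pm'\,dr$. After the substitution $\xi=z+\ell r$, further $z$-derivatives fall on the kernel, and each gains a factor $C/\ell$. Also $\partial_t\Gamma_\pm=(\dot y\pm1)\int\rho(r)\nu_\pm'\,dr$. Thus, for $j=1,2,3$,
\[
|\partial_z^j\vec\Gamma|\le Cz^{-(j-1)/3}n,\qquad |\vec\Gamma_t-(\dot y+\sigma)\vec\Gamma_z|\le Cz^{-2/3}n .
\]
Moreover $|\vec\Gamma-\vec\gamma(s)|\le C\sum_\pm\int_0^{2z}|\nu_\pm'(\zeta_\pm+\xi)|\,d\xi\le Cz^2m$.

These bounds give \eqref{Xi}. Terms containing a derivative of $\vartheta$ are $O(m)$ and are supported in $[1,2]$. Terms containing a derivative of $\chi$ are $O(1/R)$ and are supported in $[R,2R]$. For $z\ge R$, the first term in \eqref{Xi} is controlled by $|\vec\Xi|+|\vec\Xi_z|\le C$.

Finally, shifting the interval $\zeta_\pm([0,T])$ by $\xi$ adds a set of measure at most $\min\{\xi,2T\}$. Therefore
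\[
\int_0^T|\nu_\pm'(\zeta_\pm(t)+\xi)|^2dt\le C\int_0^Te^2dt+C\min\{\xi,T\}.
\]
Integrating against $(1+\xi)^{-4/3}$ gives \eqref{m}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:unstable}]
Let $c>0$, and put
\[
\vec\Phi=\vec\Psi_s+\vec\Xi=(\vec\Psi_s-\vartheta\vec\gamma(s))+\vartheta\chi\vec\Gamma .
\]
This is a $C^1$ function of $t$ with values in $H^3$, and $\|\vec\Phi\|\le CR^{1/2}$. Since \eqref{eps} holds in $H^{-3}$, we may compute $\frac d{dt}\la\ve,\vec\Phi\ra=D_1+D_2$, where
\begin{align*}
D_1={}&-\la H_s\ve+\vec N,\vec\psi_s\ra-(\dot y-s)\la\vff_s+\ve,\sigma\vec\psi_s\ra-\dot s\la\partial_s\vff_s,\vec\Psi_s\ra+\dot s\la\ve,\partial_s(\vec\Psi_s-\vartheta\vec\gamma)\ra,\\
D_2={}&\la\ve,\vartheta\chi\vec\Gamma_t-(\dot y+\sigma)\vec\Xi_z\ra-\la\partial_z^2\epsilon_1+\beta\epsilon_1,\partial_z^3\Xi_2\ra+\la f'(\ff_s)\epsilon_1-N_1,\partial_z\Xi_2\ra\\
&-(\dot y-s)\la\vff_s,\vec\Xi_z\ra-\dot s\la\partial_s\vff_s,\vec\Xi\ra .
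\end{align*}
Let $\Lambda(s)=\int_c^s\la\partial_r\vff_r,\vec\Psi_r\ra\,dr$. By \eqref{rates} and \eqref{psi},
\[
D_1=w'(s)-\tfrac d{dt}\Lambda(s)+O(e^2).
\]
By \eqref{rates}, Lemma \ref{L:tail}, and the exponential decay of $\ff_s$ and $\partial_s\ff_s$,
\[
|D_2|\le Ce(m+R^{-1/2})+Ce^2\le C(e^2+m^2+\eta).
\]
Integrate over $[0,T]$. Using \eqref{m} and \eqref{drive}, we obtain
\[
\frac1\delta\int_0^T(\mu e^2+\eta)\,dt\le\Big|\int_0^Tw'(s)\,dt\Big|\le C\int_0^T(e^2+\eta)\,dt+CT^{2/3}+CR^{1/2}.
\]
For small $\delta$, the integral on the right is absorbed by the left side. This leaves $\eta T\le CT^{2/3}+CR^{1/2}$ for all $T$, which is impossible.

If $c=0$, again suppose stability and take $\vu(0)=\tau\vff_0$ with $\tau\ne1$. Fix $s\equiv0$ and modulate only $y$, so that $|\dot y|\le Ce$. Put $a=\la f(\ff_0),\epsilon_1\ra$ and $\eta=d(0)-E(\vu)>0$. Lemma \ref{L:coer} gives $\mu e^2+\eta\le Ca^2\le C\delta|a|$, so $a$ has a fixed sign.

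Repeat the computation above with $\vec\psi=\vff_0$, $\vec\Gamma=\vec\gamma$ and $m=0$. Since $\la\vff_0,\sigma\vff_0\ra=0$, formula \eqref{H} gives
\[
\tfrac d{dt}\la\ve,\vec\Phi\ra=(p-1)a+O(e^2+\eta).
\]
For small $\delta$, this derivative has a fixed sign and is bounded away from zero. But $\la\ve,\vec\Phi\ra$ is bounded, a contradiction.
\end{proof}

\section{Consequences and Further Properties of $d$}\label{S:d}

For polynomial nonlinearities the two criteria cover every case.

\begin{corollary}\label{C:iff}
Let $f(u)=u^p$ with $p\ge2$ an integer, and let $c^2<1$ and $\beta<2\sqrt{1-c^2}$. Then $d$ is real analytic, and there is a least $n\ge2$ with $d^{(n)}(c)\ne0$. The following are equivalent.
\begin{enumerate}[(i)]
\item The ground state $\vff_c$ is stable.
\item $d$ is strictly convex in a neighborhood of $c$.
\item $n$ is even and $d^{(n)}(c)>0$.
\end{enumerate}
\end{corollary}

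\begin{proof}
For fixed $\beta$, the admissible speeds form an interval containing $0$. On it $d$ is analytic, by Theorem \ref{T:unique}. Since $d''(0)<0$, the integer $n$ exists. Conditions (ii) and (iii) are clearly equivalent, and they imply (i) by Theorem \ref{T:stable}. If (iii) fails, then $d''<0$ on one side of $c$, and Theorem \ref{T:unstable} applies.
\end{proof}

\begin{corollary}\label{C:zero}
Let $f$ be any nonlinearity \eqref{f}, and let $c^2<1$ and $\beta\le0$. Then $d\in C^3$. If $c$ is not an accumulation point of zeros of $d''$, then $\vff_c$ is stable if and only if $d$ is strictly convex near $c$. For $\beta=0$, the wave $\vff_c$ is stable if and only if
\[
p<9\qquad\text{and}\qquad c^2>\frac{2(p-1)}{p+7}.
\]
\end{corollary}

\begin{proof}
In the first statement, $d''$ has a fixed sign on each side of $c$. So one of Theorems \ref{T:stable} and \ref{T:unstable} applies. For $\beta=0$, scaling gives $d(c)=(1-c^2)^{(3p+5)/(4(p-1))}d(0)$, as in \cite[Corollary 5.2]{EL}. Hence $d''(c)$ has the sign of $(p+7)c^2-2(p-1)$. In particular, $d$ is concave on one side of the threshold speed.
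\end{proof}

\begin{remark}\label{R:open}
Two points remain open, both for nonpolynomial $f$ only. First, we have not proved that $k_f=2$. The argument of Section \ref{S:unique} uses $k\le0$, and Lemma \ref{L:fourier} and identity \eqref{odd} use that $p$ is an integer and $f(u)=u^p$. Sections \ref{S:stable} and \ref{S:unstable} rely only on the conclusions of Theorem \ref{T:unique}, so they would carry over to any larger range in which those conclusions hold. Second, for such $f$ we have not excluded speeds at which the zeros of $d''$ accumulate. At such a speed it is possible that neither criterion applies.
\end{remark}

\end{document}
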